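\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\begin{document}

\begin{center}
{\LARGE A short proof of the maximality theorem for one-parameter dynamical systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract \ }We give a short proof of Peligrad's spectral characterization of the one-parameter dynamical systems whose subalgebra of analytic elements is maximal. The theorem is obtained in full generality, so it covers C*-, W*- and multiplier systems without separability assumptions. One lemma on invariant left ideals replaces the separate treatments of discrete and continuous spectrum. Apart from textbook analysis, we assume only the basic properties of the Arveson spectrum.

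\section{Introduction}

The purpose of this paper is to simplify the solution of the following problem. Given a flow $\alpha$ on an operator algebra $X$, when is the algebra $A=X^{\alpha}([0,\infty))$ of analytic elements a maximal closed subalgebra of $X$? The model is Wermer's theorem [18] that the disc algebra is maximal in $C(\mathbf{T})$. Forelli [4] extended it to minimal flows on locally compact spaces. Its weak* counterpart goes back to Hoffman and Singer [6] for the circle and to Muhly [10] for ergodic flows.

Noncommutative versions were found for crossed products by McAsey, Muhly and Saito [9] and by Peligrad and Rubinstein [14]. Solel [16], [17] treated periodic and $\alpha$-simple flows on $\sigma$-finite von Neumann algebras. Peligrad and Zsid\'{o} [15] settled the periodic C*-case, and Kishimoto [8] related maximality for flows on C*-algebras to simplicity of the crossed product. Finally, Peligrad [13, Theorem 4.18] gave a necessary and sufficient spectral condition for arbitrary one-parameter $\F$-dynamical systems, a class that contains the C*-, W*- and multiplier systems. This is the theorem proved here (Theorem 4.6).

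The only earlier proof of the general statement that we know is the one in [13]. Most of its length goes into the necessity of the condition. If $0$ is isolated in the spectrum, the flow is shown to be periodic, and a theory of compact group actions is developed and applied [13, Section 3, 4.4, 4.5, 4.11]. If $0$ is not isolated, a different series of arguments is used [13, 4.12--4.16]. The proof of sufficiency quotes from [15] the invariance of the closed subalgebras containing $A$, a fact that already implies Wermer's theorem and rests on the invariant subspace theory of [19].

We keep the device, used in [13] and [15], of applying maximality to an algebra $\{x:xM\subset M\}$. The new point is how to find a non-analytic element of this algebra. Given an invariant left ideal $L$, we take the largest interval $(0,\gamma)$ whose spectral subspace is annihilated by $L$, and choose the element in $L$ itself, with spectrum close to $-\gamma$. This works whatever the spectrum of $\alpha$ is (Lemma 4.4), and both alternatives of the spectral condition follow quickly. We never need to show that the flow is periodic or that its spectrum is a group, and compact groups and enveloping von Neumann algebras do not appear. The invariance of intermediate subalgebras is proved directly. No result of [13] or [15] is assumed, and arguments adapted from earlier work are credited where they occur.

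Section 2 fixes the notation and contains two elementary lemmas. Section 3 translates the hypothesis on the strong Connes spectrum into the language of left ideals. The maximality theorem is proved in Section 4.

\section{Notations and preliminary results}

We work in the setting of [13, Definitions 2.1 and 2.5].

\bigskip

\textbf{2.1. Definition. }\textit{Let $X$ be a non-zero C*-algebra and $\F$ a norm closed subspace of its dual such that\newline
1) $\Vert x\Vert=\sup\{|\varphi(x)|:\varphi\in\F,\ \Vert\varphi\Vert\leq1\}$ for all $x\in X$;\newline
2) in both $\sigma(X,\F)$ and $\sigma(\F,X)$, relatively compact sets have relatively compact convex hulls;\newline
3) for the $\F$-topology $\sigma(X,\F)$, the involution is continuous and the product is separately continuous.\newline
A one-parameter $\F$-dynamical system $(X,\R,\alpha)$ is given by a one-parameter group of $\F$-continuous $*$-automorphisms $\alpha_{t}$ of $X$ such that $t\mapsto\varphi(\alpha_{t}(x))$ is continuous for all $x\in X$ and $\varphi\in\F$.}

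\bigskip

Topological terms in $X$ refer to the $\F$-topology unless the norm is mentioned, and \textit{invariant} means globally $\alpha$-invariant. For $S,T\subset X$ we write $S^{\ast}$ for the set of adjoints, $ST$ for the linear span of the products, and $[S]$ for the closed linear span. By 3), $[[S][T]]=[ST]$. Closed sets are norm closed. Hence a closed two sided ideal $I$ of a closed C*-subalgebra $C$ satisfies $I=I^{\ast}=[II]$, and the closed two sided ideals of $I$ are ideals of $C$. A closed C*-subalgebra is \textit{$\F$-simple} if it has no non-trivial closed two sided ideal. An invariant one is \textit{$\alpha$-simple} if it has no non-trivial closed invariant two sided ideal.

We denote by $\LL$ the set of \textit{non-zero closed invariant left ideals} of $X$. Recall that
\begin{equation}
x=\lim_{n}x\left(\tfrac{1}{n}+x^{\ast}x\right)^{-1}x^{\ast}x\quad\text{in norm.}\label{approx}
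\end{equation}
In particular, if $S$ is a non-zero invariant subspace, then $S\subset[XS]\in\LL$.

For $f\in L^{1}(\R)$ let $\widehat{f}(\gamma)=\int f(t)e^{i\gamma t}dt$. The weak integral $\alpha_{f}(x)=\int f(t)\alpha_{t}(x)dt$ defines a continuous operator on $X$ [1, Proposition 1.4], which preserves every closed invariant subspace. The Arveson spectrum $sp(x)$ is the set of common zeros of the functions $\widehat{f}$ with $\alpha_{f}(x)=0$. We use the following standard facts ([1], [12, Chapter 8], [20]).

\begin{itemize}
\item For closed $F\subset\R$, the set $X^{\alpha}(F)=\{x:sp(x)\subset F\}$ is a closed invariant subspace, and $X^{\alpha}(\emptyset)=\{0\}$.
\item $sp(\alpha_{f}(x))\subset sp(x)\cap\operatorname{supp}\widehat{f}$, and $\alpha_{f}(x)=x$ if $\widehat{f}=1$ near $sp(x)$.
\item $sp(x^{\ast})=-sp(x)$ and $sp(xy)\subset\overline{sp(x)+sp(y)}$.
\end{itemize}

We put $X_{\gamma}=X^{\alpha}(\{\gamma\})$; the fixed point algebra is $X^{\alpha}=X_{0}$. For a closed invariant subspace $V$ and an open set $U\subset\R$, let
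\[
V(U)=\{x\in V:sp(x)\text{ is a compact subset of }U\},
\]
and write $V(a,b)$ when $U=(a,b)$. This invariant subspace need not be closed. Its closure is the usual spectral subspace $V^{\alpha}(U)$. The spectrum $sp(\alpha|_{V})$ consists of those $\gamma$ for which $V(U)\neq\{0\}$ for every open $U\ni\gamma$. We abbreviate
\[
A=X^{\alpha}([0,\infty)),\quad X_{+}=X(0,\infty),\quad X_{-}=X(-\infty,0),\quad N_{\epsilon}=X(-\epsilon,\epsilon).
\]
The letters $U,U^{\prime},U_{i}$ always denote open subsets of $\R$.

\bigskip

\textbf{2.2. Lemma. }\textit{Let $V$ be a closed invariant subspace of $X$.\newline
i) $V=[V(\R)]$ and $V(\bigcup U_{i})=\sum V(U_{i})$.\newline
ii) $V(U)=\{0\}$ if and only if $U$ misses $sp(\alpha|_{V})$. In that case $U$ misses $sp(x)$ for every $x\in V$.\newline
iii) If $U\cap U^{\prime}=\emptyset$, then $X(U)\cap[V+X(U^{\prime})]\subset V$.}

\bigskip

\begin{proof}
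i) If $(f_{n})$ is the Fej\'{e}r kernel and $x\in V$, then $\alpha_{f_{n}}(x)\in V(\R)$ and $\alpha_{f_{n}}(x)\rightarrow x$. If $x\in V(\bigcup U_{i})$, choose finitely many smooth functions $\widehat{g}_{j}$, each compactly supported in some $U_{i}$, with sum $1$ near $sp(x)$. Then $x=\sum\alpha_{g_{j}}(x)$.

ii) The equivalence follows from i). If $V(U)=\{0\}$ and $x\in V$, then $\alpha_{f}(x)=0$ whenever $\widehat{f}$ has compact support in $U$, so $U$ misses $sp(x)$.

iii) Given $x$ in the intersection, choose $\widehat{f}$ supported in $U$ and equal to $1$ near $sp(x)$. Then $\alpha_{f}$ fixes $x$ and maps $[V+X(U^{\prime})]$ into $V$.
\end{proof}

\bigskip

By i), for each $\epsilon>0$ the elements of $V$ whose spectrum has diameter less than $\epsilon$ span a dense subspace of $V$. The rules for adjoints and products, together with $A=[A(\R)]$, give
\begin{equation}
X(U)^{\ast}=X(-U),\quad X(U)X(U^{\prime})\subset X(U+U^{\prime}),\quad AX(s,\infty)\subset[X(s,\infty)].\label{rules}
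\end{equation}

\textbf{2.3. Lemma. }\textit{i) If $D$ is a closed invariant C*-subalgebra and $\epsilon>0$, then $D=[D\cdot D(-\epsilon,\epsilon)]$.\newline
ii) If $L\in\LL$ and $LX(U)\neq\{0\}$, then $L(-U)\neq\{0\}$.}

\bigskip

\begin{proof}
i) If $x\in D$ and $sp(x)$ has diameter less than $\epsilon$, then $x^{\ast}x\in D(-\epsilon,\epsilon)$. Now apply (\ref{approx}).

ii) Take $x\in X(U)$ with $Lx\neq\{0\}$, and $\epsilon>0$ with $sp(x)+(-\epsilon,\epsilon)\subset U$. There is $l\in L$, with spectrum of diameter less than $\epsilon$, such that $lx\neq0$. Then $x^{\ast}l^{\ast}l$ belongs to $L(-U)$, and it is non-zero because $x^{\ast}l^{\ast}lx\neq0$.
\end{proof}

\section{Invariant left ideals and the strong $\F$-Connes spectrum}

Let $Y$ be a non-zero closed invariant two sided ideal of $X$. Following [7] and [13], a number $\gamma$ belongs to the \textit{strong $\F$-Connes spectrum} $\widetilde{\Gamma}_{\F}(\alpha|_{Y})$ if $[D^{\alpha}(F)^{\ast}DD^{\alpha}(F)]=D$ for every closed neighborhood $F$ of $\gamma$ and every non-zero closed invariant hereditary C*-subalgebra $D$ of $Y$. Equivalently, every such $D$ satisfies
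\begin{equation}
D=[D\cdot D(U)]\quad\text{for all }U\ni\gamma.\label{connes}
\end{equation}
Indeed, to obtain (\ref{connes}) take a compact neighborhood $F\subset U$. For the converse, let $U$ be the interior of $F$ and use $D=[D^{\ast}D]$. Taking $D=Y$ shows that $\widetilde{\Gamma}_{\F}(\alpha|_{Y})\subset sp(\alpha|_{Y})$.

In the next result, condition ii) plays the part that simplicity of the fixed point algebra plays for compact groups in [2], [11] and [13, Theorem 3.4]. The implication i)$\Rightarrow$iii) is a one-sided form of [13, Lemma 4.8], which extends [8, Lemma 3.1]. The last step of the proof follows Step 3 of [13, Lemma 4.16].

\bigskip

\textbf{3.1. Proposition. }\textit{The following are equivalent:\newline
i) $Y$ is $\alpha$-simple and $sp(\alpha|_{Y})=\widetilde{\Gamma}_{\F}(\alpha|_{Y})$.\newline
ii) $[LN_{\epsilon}]=Y$ whenever $L\in\LL$, $L\subset Y$ and $\epsilon>0$.\newline
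iii) $[LX(U)]=Y$ whenever $L\in\LL$, $L\subset Y$ and $Y(U)\neq\{0\}$.}

\bigskip

\begin{proof}
i)$\Rightarrow$ii) The set $D=L\cap L^{\ast}$ is a closed invariant hereditary C*-subalgebra of $Y$, and $L=[XD]$ by (\ref{approx}). Let $U$ be an interval of length $\epsilon$ with $Y(U)\neq\{0\}$. Then $-U$ meets $sp(\alpha|_{Y})$, so (\ref{connes}) gives $L=[L\cdot D(-U)]$. Hence $LY(U)\subset[LN_{\epsilon}]$. Summing over all such $U$, we get $[LY]\subset[LN_{\epsilon}]$. But $[LY]$ is a non-zero closed invariant two sided ideal of $Y$, so it equals $Y$.

ii)$\Rightarrow$iii) Choose $\gamma\in sp(\alpha|_{Y})$ and $\epsilon>0$ with $(\gamma-3\epsilon,\gamma+3\epsilon)\subset U$, and put $T=Y(\gamma-\epsilon,\gamma+\epsilon)$. Applying ii) to $L$ and then to $[YT]\in\LL$, we obtain
\[
[LX(U)]\supset[LN_{\epsilon}TN_{\epsilon}]=[YTN_{\epsilon}]=Y.
\]

iii)$\Rightarrow$i) A non-zero closed invariant two sided ideal $I$ of $Y$ contains $[IX(\R)]=Y$, so $Y$ is $\alpha$-simple. Let $\gamma\in sp(\alpha|_{Y})$, let $\epsilon>0$, and let $D$ be as in (\ref{connes}). Put $T=X(\gamma-\epsilon,\gamma+\epsilon)$ and $S=D(-\epsilon,\epsilon)$. We have $Y=[XDT]$ by iii), $D=[DS]$ by Lemma 2.3 i), and $DXD\subset D$ because $D$ is hereditary in $X$. Therefore
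\[
D\subset[DYS]=[DXDTS]\subset[DSTS]\subset[D\cdot D(\gamma-3\epsilon,\gamma+3\epsilon)],
\]
which proves (\ref{connes}).
\end{proof}

\section{Maximality of the subalgebra of analytic elements of a one-parameter $\F$-dynamical system}

From now on, as in [13], the system is non-trivial: $sp(\alpha)\neq\{0\}$. Thus $X_{-}\neq\{0\}$, and $A$ is a proper closed subalgebra of $X$. The following is Condition 4.3 of [13].

\bigskip

\textbf{4.1. Spectral Condition. }\textit{One of the following holds.\newline
a) $sp(\alpha)=\{-\gamma_{0},0,\gamma_{0}\}$ with $\gamma_{0}>0$, and the ideal $J=[X_{\gamma_{0}}X_{\gamma_{0}}^{\ast}]$ of $X^{\alpha}$ is $\F$-simple.\newline
b) $X$ has a closed invariant two sided ideal $Y$ which is $\alpha$-simple and satisfies\newline
\hspace*{1em}b1) $Y^{\alpha}((0,\infty))=X^{\alpha}((0,\infty))$;\newline
\hspace*{1em}b2) $sp(\alpha|_{Y})=\widetilde{\Gamma}_{\F}(\alpha|_{Y})$;\newline
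\hspace*{1em}b3) $[Y+A]=X$.}

\bigskip

Condition b1) says that $Y$ contains $X_{+}$, or equivalently $X_{-}$. Note also that if $sp(\alpha)=\{-\gamma_{0},0,\gamma_{0}\}$, then Lemma 2.2 gives
\begin{equation}
X=X_{-}+X^{\alpha}+X_{+},\qquad X_{\pm}=X_{\pm\gamma_{0}},\qquad N_{\gamma_{0}}=X^{\alpha}.\label{three}
\end{equation}

The next proposition is due to Solel [17, Proposition 2.1] for $\sigma$-finite von Neumann algebras and to Peligrad and Zsid\'{o} [15, Section 3] in general. As in [15], we implement the flow by a unitary group built from a nest of subspaces. This construction goes back to Helson and Lowdenslager [5] and Forelli [3], and Step 2 below is a form of Arveson's principle that spectral subspaces determine the group [1]. Working in a representation with two cyclic vectors lets us dispense with the extension of the flow to a von Neumann algebra and with the splitting into simply and doubly invariant subspaces.

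\bigskip

\textbf{4.2. Proposition. }\textit{Every closed subalgebra $B$ of $X$ that contains $A$ is invariant.}

\bigskip

\begin{proof}
Let $\varphi\in\F$ vanish on $B$. By the Hahn--Banach theorem, it suffices to show that $\varphi$ vanishes on each $\alpha_{t}(B)$.

By polar decomposition and the GNS construction, $\varphi(x)=\langle x\xi,\eta\rangle$ in a representation of $X$ on a Hilbert space $H$ with cyclic vector $\xi$. Replacing $H$ by $\overline{X\eta}$ and $\xi$ by its projection on this subspace, we may assume that $\eta$ is cyclic too. The functionals $x\mapsto\varphi(yxz)$ are $\F$-continuous, so they lie in $\F$. Every vector functional $x\mapsto\langle x\zeta,\zeta^{\prime}\rangle$ is a norm limit of these, so it also lies in $\F$. Thus the representation is continuous for the weak operator topology.

\medskip

\textbf{Step 1.} \textit{A unitary group.} Put $K=\overline{\mathbb{C}\xi+B\xi}$, so that $BK\subset\overline{B\xi}\perp\eta$. Let $H_{s}$ be the closed span of $X(s,\infty)K$ if $s\geq0$, and of $X(s,\infty)K$ and $K$ if $s<0$. These subspaces decrease with $s$, each $H_{s}$ is the closure of $\bigcup_{r>s}H_{r}$, and
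\begin{equation}
H_{0}\subset\overline{B\xi},\qquad X(r,\infty)H_{s}\subset H_{r+s}\quad(r,s\in\R).\label{nest}
\end{equation}
Their union contains $X(\R)\xi$, so it is dense. By (\ref{nest}), their intersection is orthogonal to $\eta$ and is stable under $X(\R)$, hence under $X$. It is therefore zero, since $\eta$ is cyclic. Consequently there is a spectral measure $E$ on $\R$ with $E((s,\infty))H=H_{s}$ for all $s$. Let $u_{t}=\int e^{its}dE(s)$.

\medskip

\textbf{Step 2.} \textit{On $H$ we have $\alpha_{t}(x)=u_{t}xu_{t}^{\ast}$.} Consider the bounded continuous function
\[
g(t)=\langle\alpha_{t}(x)u_{t}\zeta,u_{t}\zeta^{\prime}\rangle.
\]
By its spectrum we mean the support of its distributional Fourier transform, normalized so that $e^{i\gamma t}$ has spectrum $\{\gamma\}$. Suppose first that
\[
x\in X(a-\epsilon,a+\epsilon),\quad\zeta\in E((b-\epsilon,b+\epsilon])H,\quad\zeta^{\prime}\in E((c-\epsilon,c+\epsilon])H,
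\]
and put $d=a+b-c$. Replacing $u_{t}$ by Riemann sums shows that $g$ is a bounded pointwise limit of sums of functions $e^{it(s-s^{\prime})}\psi(\alpha_{t}(x))$, where $\psi\in\F$, $|s-b|\leq\epsilon$ and $|s^{\prime}-c|\leq\epsilon$. So the spectrum of $g$ lies in $[d-3\epsilon,d+3\epsilon]$. On the other hand, (\ref{nest}) gives
\begin{align*}
\alpha_{t}(x)u_{t}\zeta&\in H_{a+b-2\epsilon}\subset H_{c+\epsilon}\perp u_{t}\zeta^{\prime}&&\text{if }d\geq3\epsilon,\\
\alpha_{t}(x)^{\ast}u_{t}\zeta^{\prime}&\in H_{c-a-2\epsilon}\subset H_{b+\epsilon}\perp u_{t}\zeta&&\text{if }d\leq-3\epsilon.
\end{align*}
Thus $g=0$ unless $|d|<3\epsilon$, and in every case the spectrum of $g$ lies in $[-6\epsilon,6\epsilon]$.

By taking finite sums, the same conclusion holds for every $\epsilon>0$ whenever $x\in X(\R)$ and $\zeta,\zeta^{\prime}\in\bigcup_{n}E([-n,n])H$. Then $g$ is bounded and has spectrum in $\{0\}$, so it is constant. The claim follows by density.

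\medskip

\textbf{Step 3.} \textit{Conclusion.} Since $K\subset\bigcap_{s<0}H_{s}=E([0,\infty))H$, we have
\[
(u_{t}-1)K\subset E((0,\infty))H=H_{0}\subset\overline{B\xi}\subset K.
\]
So every $u_{t}$ preserves both $K$ and $\overline{B\xi}$. For $x\in B$ it follows that $\alpha_{t}(x)\xi=u_{t}xu_{-t}\xi\in\overline{B\xi}$, and hence $\varphi(\alpha_{t}(x))=0$.
\end{proof}

\bigskip

We can now prove sufficiency. Case a) is handled as in [15, Theorem 13]. In case b) we multiply elements of negative spectrum, as in [13, Theorem 4.9], and then conclude with Lemma 2.2 iii).

\bigskip

\textbf{4.3. Theorem. }\textit{If Condition 4.1 holds, then $A$ is a maximal closed subalgebra of $X$.}

\bigskip

\begin{proof}
Let $B\supsetneq A$ be a closed subalgebra. By Proposition 4.2 it is invariant, so $B(-\infty,0)\neq\{0\}$ by Lemma 2.2 ii).

Assume a), and put $V=B(-\infty,0)$. Then $[X_{+}V]$ is a closed two sided ideal of $X^{\alpha}$ that lies in $J$ and contains $V^{\ast}V\neq\{0\}$. So it equals $J$. By (\ref{approx}),
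\[
X_{-}\subset[X_{-}J]=[X_{-}X_{+}V]\subset[X^{\alpha}V]\subset B,
\]
and (\ref{three}) gives $B=X$.

Assume b). Choose $r>0$ with $B(-\infty,-2r)\neq\{0\}$, and put $L=[X\cdot B(-\infty,-2r)]$ and $V=B(-\infty,-r)$. By b1), $L\subset Y$. Let $U=(0,r)$ if this interval meets $sp(\alpha)$, and $U=(-r,r)$ otherwise. In both cases $X(U)\subset A$. Also $Y(U)\neq\{0\}$, by b1) in the first case and by Lemma 2.3 i) in the second. Proposition 3.1 now gives
\[
Y=[LX(U)]\subset[XV].
\]
Hence $Y=[YY]\subset[YV]$, and by iteration $Y\subset[XV^{n+1}]$ for all $n$. Since $X=[X_{+}+X(-\infty,r)]$ and $V^{n+1}\subset B(-\infty,-(n+1)r)$, we get
\[
Y\subset[B+X(-\infty,-nr)].
\]
By Lemma 2.2 iii), $Y(-nr,\infty)\subset B$ for all $n$. Therefore $Y=[Y(\R)]\subset B$, and b3) gives $B=X$.
\end{proof}

\bigskip

The converse rests on the following lemma.

\bigskip

\textbf{4.4. Lemma. }\textit{Suppose that $A$ is maximal. If $L\in\LL$ and $LX_{+}\neq\{0\}$, then $X_{-}\subset[LN_{\epsilon}]$ for every $\epsilon>0$.}

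\bigskip

\begin{proof}
Let $\gamma=\sup\{s\geq0:LX(0,s)=\{0\}\}$. Since the elements of $X_{+}$ have compact spectrum, $\gamma$ is finite and $LX(0,\gamma)=\{0\}$. As $LX(0,\gamma+\frac{\epsilon}{2})\neq\{0\}$, Lemma 2.3 ii) provides
\[
0\neq v\in L(-\gamma-\tfrac{\epsilon}{2},0).
\]
Put
\[
M=[LN_{\epsilon}+X(-\epsilon,\infty)],\qquad W=\{x\in X:xM\subset M\}.
\]
Then $W$ is a closed subalgebra. Because $LN_{\epsilon}$ is a left ideal, $x$ belongs to $W$ as soon as $xX(-\epsilon,\infty)\subset M$. Thus $A\subset W$ by (\ref{rules}). By Lemma 2.2 i),
\[
X(-\epsilon,\infty)=N_{\epsilon}+X(0,\gamma)+X(\gamma-\tfrac{\epsilon}{2},\infty).
\]
Left multiplication by $v$ maps the three summands into $LN_{\epsilon}$, $\{0\}$ and $X(-\epsilon,\infty)$ respectively, so $v\in W$. Since $v\notin A$, maximality gives $W=X$.

It follows that $M\supset[XN_{\epsilon}]=X$, by Lemma 2.3 i). Lemma 2.2 iii) then yields $X(-\infty,-\epsilon)\subset[LN_{\epsilon}]$. Applying this with any $\delta\in(0,\epsilon)$ in place of $\epsilon$, we get $X(-\infty,-\delta)\subset[LN_{\delta}]\subset[LN_{\epsilon}]$. The union of the spaces on the left is $X_{-}$.
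\end{proof}

\bigskip

\textbf{4.5. Corollary. }\textit{Suppose that $A$ is maximal. If $X_{-}X_{-}\neq\{0\}$, then Condition 4.1 b) holds. If $X_{-}X_{-}=\{0\}$, then Condition 4.1 a) holds.}

\bigskip

\begin{proof}
Suppose that $X_{-}X_{-}\neq\{0\}$, and put $Y=[XX_{-}]\in\LL$. Then $YX_{-}\neq\{0\}$, so $Y(0,\infty)\neq\{0\}$ by Lemma 2.3 ii). In particular $Y\not\subset A^{\ast}$. The closed subalgebra $\{x:Yx\subset Y\}$ contains $Y$ and, by (\ref{rules}), it contains $A^{\ast}$. Since $A^{\ast}$ is maximal along with $A$, this subalgebra is $X$. Thus $Y$ is a two sided ideal.

As $Y$ contains $X_{-}$, b1) holds. The closed subalgebra $[Y+A]$ is strictly larger than $A$, so b3) holds. Finally, let $L\in\LL$ with $L\subset Y$. From $LY\supset LL^{\ast}\neq\{0\}$ and $Y=Y^{\ast}=[X_{+}X]$ we get $LX_{+}\neq\{0\}$. By Lemma 4.4, the left ideal $[LN_{\epsilon}]$ contains $X_{-}$, and so equals $Y$, for every $\epsilon>0$. By Proposition 3.1, $Y$ is $\alpha$-simple and satisfies b2).

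\medskip

Now suppose that $X_{-}X_{-}=\{0\}$. If $sp(\alpha)$ had two negative points, we could choose $c<c+\epsilon<0$ with $X(-\infty,c)\neq\{0\}$ and with a non-zero $x\in X(c+\epsilon,0)$. Lemma 4.4 applies to $L=[X\cdot X(-\infty,c)]$ and gives
\[
x\in[X\cdot X(-\infty,c+\epsilon)].
\]
For $z\in X(-\infty,c+\epsilon)$ we have $zx^{\ast}\in X_{-}$, so $zx^{\ast}x=0$ and therefore $zx^{\ast}=0$. Hence $xx^{\ast}=0$, a contradiction. As $sp(\alpha)$ is symmetric and contains $0$, it has the form $\{-\gamma_{0},0,\gamma_{0}\}$, and (\ref{three}) holds.

Let $I$ be a non-zero closed two sided ideal of $J=[X_{+}X_{-}]$; it is also an ideal of $X^{\alpha}$. Since $IJ\neq\{0\}$, Lemma 4.4 applies to $L=[XI]$. With $\epsilon=\gamma_{0}$ it gives $X_{-}\subset[XIX^{\alpha}]\subset[XI]$. Hence
\[
J\subset[XI]\subset[I+X_{-\gamma_{0}}+X_{\gamma_{0}}].
\]
Lemma 2.2 iii), with $U=\{|\gamma|<\gamma_{0}/2\}$ and $U^{\prime}=\{|\gamma|>\gamma_{0}/2\}$, shows that $J\subset I$. So $J$ is $\F$-simple.
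\end{proof}

\bigskip

We have arrived at the main result, which is [13, Theorem 4.18].

\bigskip

\textbf{4.6. Theorem. }\textit{For a non-trivial one-parameter $\F$-dynamical system $(X,\R,\alpha)$, the Spectral Condition 4.1 is necessary and sufficient for $X^{\alpha}([0,\infty))$ to be a maximal $\F$-closed subalgebra of $X$.}

\bigskip

\begin{proof}
Sufficiency is Theorem 4.3 and necessity is Corollary 4.5.
\end{proof}

\bigskip

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item[{[1]}] W. B. ARVESON, On groups of automorphisms of operator algebras, \textit{J. Funct. Anal. 15 (1974), 217--243.}

\item[{[2]}] A. CONNES, Une classification des facteurs de type III, \textit{Ann. Sci. \'{E}cole Norm. Sup. 6 (1973), 133--252.}

\item[{[3]}] F. FORELLI, Analytic and quasi-invariant measures, \textit{Acta Math. 118 (1967), 33--59.}

\item[{[4]}] F. FORELLI, A maximal algebra, \textit{Math. Scand. 30 (1972), 152--158.}

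\item[{[5]}] H. HELSON and D. LOWDENSLAGER, Invariant subspaces, \textit{Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), 251--262.}

\item[{[6]}] K. HOFFMAN and I. M. SINGER, Maximal algebras of continuous functions, \textit{Acta Math. 103 (1960), 217--241.}

\item[{[7]}] A. KISHIMOTO, Simple crossed products of C*-algebras by locally compact abelian groups, \textit{Yokohama Math. J. 28 (1980), 69--85.}

\item[{[8]}] A. KISHIMOTO, Maximality of the analytic subalgebras of C*-algebras with flows, \textit{J. Korean Math. Soc. 50 (2013), 1333--1348.}

\item[{[9]}] M. MCASEY, P. MUHLY and K.-S. SAITO, Nonselfadjoint crossed products (invariant subspaces and maximality), \textit{Trans. Amer. Math. Soc. 248 (1979), 381--409.}

\item[{[10]}] P. MUHLY, Function algebras and flows, \textit{Acta Sci. Math. (Szeged) 35 (1973), 111--121.}

\item[{[11]}] D. OLESEN, G. K. PEDERSEN and E. ST{\O}RMER, Compact abelian groups of automorphisms of simple C*-algebras, \textit{Invent. Math. 39 (1977), 55--64.}

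\item[{[12]}] G. K. PEDERSEN, C*-algebras and their automorphism groups, Academic Press, 1979.

\item[{[13]}] C. PELIGRAD, A solution of the maximality problem for one-parameter dynamical systems, \textit{arXiv:1611.06261.}

\item[{[14]}] C. PELIGRAD and S. RUBINSTEIN, Maximal subalgebras of C*-crossed products, \textit{Pacific J. Math. 110 (1984), 325--333.}

\item[{[15]}] C. PELIGRAD and L. ZSID\'{O}, Maximal subalgebras of C*-algebras associated with periodic flows, \textit{J. Funct. Anal. 262 (2012), 3626--3637; arXiv:1112.0707.}

\item[{[16]}] B. SOLEL, Algebras of analytic operators associated with a periodic flow on a von Neumann algebra, \textit{Canad. J. Math. 37 (1985), 405--429.}

\item[{[17]}] B. SOLEL, Maximality of analytic operator algebras, \textit{Israel J. Math. 62 (1988), 63--89.}

\item[{[18]}] J. WERMER, On algebras of continuous functions, \textit{Proc. Amer. Math. Soc. 4 (1953), 866--869.}

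\item[{[19]}] L. ZSID\'{O}, Spectral and ergodic properties of the analytic generators, \textit{J. Approximation Theory 20 (1977), 77--138.}

\item[{[20]}] L. ZSID\'{O}, On spectral subspaces associated to locally compact abelian groups of operators, \textit{Adv. in Math. 36 (1980), 213--276.}
\end{enumerate}

\end{document}
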